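\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[The Hardy potential is extremal]{The Hardy potential is the worst
form-bounded potential for the fractional Laplacian in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal summability of the solutions to
$$
(-\Delta)^su-Vu=f\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ in }\R^N\setminus\Omega,
$$
where $\Omega$ is any open set and nothing is known about $V\ge0$ except its form
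bound, which may be any number in $(0,1)$. The answer depends on the dimension.
\begin{enumerate}
\item If $\frac12\le s<1$ and $2\le N\le6s$, the Calder\'on--Zygmund estimates and the
$L^p$--$L^q$ bounds for the semigroup hold in the whole range in which they hold for
the Hardy potential with the same form bound. This covers the relativistic
Schr\"odinger operator $\sqrt{-\Delta}-V$ in $\R^3$.
\item Unlike for the Laplacian, the statement is false in high dimensions: for
$N\ge4+\frac2{1-s}$, and for all $N\ge5$ if $s=\frac12$.
\end{enumerate}
The main tool is a sharp weighted inequality for $(-\Delta)^s$, in which the weights
are powers of arbitrary Riesz potentials.
\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

Let $s\in(0,1)$, $N>2s$, and let $\Omega\subset\R^N$ be open. We study the problem
\begin{equation}\label{prob}
\left\{\begin{array}{rcll}
(-\Delta)^su-Vu&=&f&\hbox{in }\Omega,\\
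u&=&0&\hbox{in }\R^N\setminus\Omega.
\end{array}\right.
\end{equation}
Write $\E(u,v)=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\,dx$ and $\E(u)=\E(u,u)$. Set
$\alpha_*=\frac{N-2s}2$ and
\begin{equation}\label{lam}
\lambda(\alpha)=4^s\,
\frac{\Gamma(s+\frac{\alpha_*+\alpha}2)\,\Gamma(s+\frac{\alpha_*-\alpha}2)}
{\Gamma(\frac{\alpha_*+\alpha}2)\,\Gamma(\frac{\alpha_*-\alpha}2)},
\qquad|\alpha|<\alpha_* .
\end{equation}
On $[0,\alpha_*)$ this even function decreases to $0$ from $\Lambda:=\lambda(0)$, the
best constant in Hardy's inequality $\E(\phi)\ge\Lambda\int|x|^{-2s}\phi^2$ \cite{He}.
Our only hypothesis on $0\le V\in L^1_{loc}(\Omega)$ is that, for some
$\lambda\in(0,\Lambda)$,
\begin{equation}\label{form}
\int_\Omega V\phi^2\,dx\le\frac\lambda\Lambda\,\E(\phi)
\qquad\hbox{for all }\phi\in C_0^\infty(\Omega).
\end{equation}
The model is the Hardy potential $\lambda|x|^{-2s}$. However, \eqref{form} also allows
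infinitely many poles, and singularities along submanifolds, fractal sets or
$\partial\Omega$. We ask for which $1<m<\frac N{2s}$ one has the Calder\'on--Zygmund
estimate
\begin{equation}\label{CZ}
\|u\|_{m^{**}}\le C\|f\|_m,\qquad m^{**}=\frac{mN}{N-2ms}.
\end{equation}

The local case $s=1$ is understood. The threshold for the Hardy potential was found by
Boccardo, Orsina and Peral \cite{BOP}. It is reached by testing with a power of $u$,
and this argument uses only \eqref{form}. So in every dimension no potential is worse
than Hardy's. The corresponding theorem for semigroups is due to Liskevich, Sobol and
Vogt \cite{LSV}.

For $s<1$, Abdellaoui, Medina, Peral and Primo \cite{AMPP} found two curves,
$$
J_s(m)=\Lambda\,\frac{4N(m-1)(N-2ms)}{m^2(N-2s)^2},\qquad
P_s(m)=\lambda(\alpha(m)),\quad\alpha(m)=\frac{N+2s}2-\frac Nm,
$$
with $J_s<P_s$ except at $m=\frac{2N}{N+2s}$. For the Hardy potential they showed that
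\eqref{CZ} holds if $\lambda<J_s(m)$ and fails if $\lambda\ge P_s(m)$, and they left
the gap open. For that potential the threshold is $P_s$, as follows from the heat
kernel estimates of Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP}. The exact
$L^p$ theory of its semigroup is due to Bogdan, Jakubowski, Lenczewska and
Pietruska-Pa\l uba \cite{BJLP}.

These two works use the explicit form of the potential. Under \eqref{form} alone, the
best published range that we know is $\lambda<J_s(m)$, which is given by the argument
of \cite{AMPP}; see \cite{LS} for semigroups. It comes from the Stroock--Varopoulos
inequality $\E(u,u^{p-1})\ge\frac{4(p-1)}{p^2}\E(u^{p/2})$. The constant there is
optimal, as small rapid oscillations show, so a different test function is needed.

Our main result, Theorem \ref{main}, says that if
\begin{equation}\label{H}
\tfrac12\le s<1\qquad\hbox{and}\qquad2\le N\le6s,
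\end{equation}
then \emph{estimate \eqref{CZ} holds for all $\Omega$ and all $V$ satisfying
\eqref{form} if and only if $\lambda<P_s(m)$.} Some restriction such as \eqref{H} is
necessary: by Theorem \ref{fail} the statement is false if $N$ is large or $s$ is
small. We do not decide every pair $(N,s)$. For $\sqrt{-\Delta}$ the statement is true
for $N=2,3$ and false for $N\ge5$, and only $N=4$ remains open.

We test the equation with $w^2u$, where $w$ is a power of the Riesz potential of an
arbitrary density. In the Caffarelli--Silvestre extension the energy splits into Hardy
energies centered at all the points of $\R^N$. This produces a loss, due to the power,
and a gain, due to the splitting. The two are distributed differently in the angular
variable. A null Lagrangian moves the loss to where the gain is, and under \eqref{H}
the gain is the larger.

Section \ref{tools} contains the notation and the auxiliary results. The weighted
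inequality is proved in Section \ref{weighted}. Section \ref{sum} is about the
summability of the solutions and its optimality, and Section \ref{heat} treats the
parabolic problem.

\section{Functional setting and auxiliary tools}\label{tools}

Let $2^*=\frac{2N}{N-2s}$ and $2_*=\frac{2N}{N+2s}$. We denote by
$D^s(\Omega)\subset L^{2^*}$ the completion of $C_0^\infty(\Omega)$ in the norm
$\E^{1/2}$, and by $I_\beta=(-\Delta)^{-\beta/2}$ the Riesz potential.

\begin{Definition}
Assume \eqref{form} and let $f\in L^{2_*}(\Omega)$. The \emph{energy solution}
$u=\G f$ of \eqref{prob} is the unique $u\in D^s(\Omega)$ such that
$\E(u,\phi)-\int Vu\phi=\int f\phi$ for all $\phi\in D^s(\Omega)$.
\end{Definition}

The operator $\G$ is symmetric and preserves positivity. Our weights are
\begin{equation}\label{w}
w(x)=\Big(\int_{\R^N}\frac{\nu(z)\,dz}{|x-z|^{N-rs}}\Big)^{1/r},\qquad
2<r<\frac Ns,\quad0\le\nu\in C_0^\infty(\R^N),\quad\nu\not\equiv0 .
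\end{equation}
They are smooth and bounded, and $|\nabla w|\le C(1+|x|)^{-1}$. By Hardy's inequality,
multiplication by $w$ is therefore bounded on $D^s(\Omega)$.

\begin{Lemma}\label{trace}
For $\phi\in D^s(\R^N)$ we have
$\int\nu^{2/r}w^{-2}\phi^2\,dx\le C(N,s,r)\,\E(\phi)$.
\end{Lemma}

\begin{proof}
Let $Q=\nu/I_{rs}\nu$. The operator $Q^{1/2}I_{rs}Q^{1/2}$ has a nonnegative symmetric
kernel and fixes $Q^{1/2}I_{rs}\nu$. By Schur's test its norm in $L^2$ is at most $1$,
that is, $Q\le(-\Delta)^{rs/2}$ as quadratic forms. Since $2/r<1$, the
L\"owner--Heinz inequality gives $Q^{2/r}\le(-\Delta)^s$.
\end{proof}

From here to the end of Section \ref{weighted} we assume \eqref{H}. On the half-space
of points $X=(x,y)\in\R^N\times(0,\infty)$ we use the measure
$d\mathfrak m=y^{1-2s}dX$. Let $U$ be the extension \cite{CS} of
$u\in C_0^\infty(\R^N)$, so that $\operatorname{div}(y^{1-2s}\nabla U)=0$. It is
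Lipschitz because $s\ge\frac12$, and $|U|+|X||\nabla U|=O(|X|^{-N})$ at infinity. With
$\kappa_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$, every $\Phi$ of finite energy with trace
$\phi$ satisfies
\begin{equation}\label{ext}
\int\nabla U\cdot\nabla\Phi\dm=\kappa_s\E(u,\phi),\qquad
\int|\nabla\Phi|^2\dm\ge\kappa_s\E(\phi).
\end{equation}

We use polar coordinates $R=|X|=e^t$, $y=R\cos\vt$, $\sigma=x/|x|$, and write
$$
\zeta=\nabla\log R,\qquad\omega(\vt)=\sin^{N-1}\vt\,\cos^{1-2s}\vt,\qquad
\langle F\rangle=\int_0^{\pi/2}F\omega\,d\vt .
$$
Then $d\mathfrak m=R^{2\alpha_*+2}\omega\,dt\,d\vt\,d\sigma$. For
$0\le\alpha<\alpha_*$ define
$$
F_\alpha(\vt)=
\frac{\Gamma(s+\frac{\alpha_*+\alpha}2)\Gamma(s+\frac{\alpha_*-\alpha}2)}
{\Gamma(\frac N2)\Gamma(s)}\;
{}_2F_1\Big(\frac{\alpha_*-\alpha}2,\frac{\alpha_*+\alpha}2;\frac N2;\sin^2\vt\Big),
\qquad Z_\alpha=R^{-\alpha_*}F_\alpha .
$$
The function $F_\alpha$ is positive and increasing. The hypergeometric equation and
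the connection formula at $1$ show that it is Lipschitz and that
\begin{equation}\label{ode}
(\omega F_\alpha')'=(\alpha_*^2-\alpha^2)\omega F_\alpha,\qquad
F_\alpha(\tfrac\pi2)=1,\qquad(\omega F_\alpha')(\tfrac\pi2)=\kappa_s\lambda(\alpha).
\end{equation}
Integration and Green's formula give
\begin{equation}\label{green}
\kappa_s\lambda(\alpha)=(\alpha_*^2-\alpha^2)\langle F_\alpha\rangle,\qquad
\kappa_s(\lambda(\beta)-\lambda(\alpha))=(\alpha^2-\beta^2)\langle F_\alpha F_\beta\rangle .
\end{equation}

Call a locally Lipschitz function $\varphi$ on the half-space \emph{admissible} if
$|\varphi|+R|\nabla\varphi|\le Ce^{-c|t|}$ for some $c,C>0$. The next identity is the
half-space version of the ground state representation of \cite{FLS}. It underlies the
trace Hardy inequalities of \cite{AFV,T}.

\begin{Lemma}\label{GS}
If $\varphi$ is admissible and $Y=\varphi Z_\alpha$, then
$$
\int\Big(|\nabla Y|^2-\alpha^2\frac{Y^2}{R^2}\Big)\dm
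=\int Z_\alpha^2|\nabla\varphi|^2\dm
+\kappa_s\lambda(\alpha)\int_{\R^N}\frac{\varphi(x,0)^2}{|x|^N}\,dx .
$$
\end{Lemma}

\begin{proof}
Expand in the coordinates $(t,\vt,\sigma)$. The term containing
$\partial_t\varphi^2$ has integral zero. Integrate the term
$\omega F_\alpha F_\alpha'\partial_\vt\varphi^2$ by parts and use \eqref{ode}.
\end{proof}

The following lemma lets us change the angular distribution of a radial flux.

\begin{Lemma}\label{null}
Let $h\in C[0,\frac\pi2]$ satisfy $\langle(1-h)F_\alpha^2\rangle=0$, and set
$$
\Xi(\vt)=\frac1{\omega F_\alpha^2}\int_0^\vt(1-h)\,\omega F_\alpha^2 .
$$
If $\varphi$ is admissible and $\chi$ is smooth in the open half-space with
$R|\nabla\chi|$ bounded, then
$$
\Big|\int Z_\alpha^2(1-h)\varphi^2\,\zeta\cdot\nabla\chi\dm\Big|
\le2\int Z_\alpha^2\,|\Xi|\,|\varphi|\,|\nabla\varphi|\,|\nabla\chi|\dm .
$$
\end{Lemma}

\begin{proof}
The function $S=\omega F_\alpha^2\,\Xi$ vanishes at $0$ and at $\frac\pi2$.
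Integrating by parts in $\vt$ and then in $t$, the integral on the left equals
$$
\int S'\varphi^2\partial_t\chi\,dt\,d\vt\,d\sigma
=2\int S\varphi\,(\partial_t\varphi\,\partial_\vt\chi
-\partial_\vt\varphi\,\partial_t\chi)\,dt\,d\vt\,d\sigma .
$$
The last bracket is at most $R^2|\nabla\varphi||\nabla\chi|$ in absolute value.
\end{proof}

\begin{Lemma}\label{mono}
Let $0<\alpha<\alpha_*$, $\rho=F_0/F_\alpha$ and $b=(\rho'/\rho)\cot\vt$. Then $b$ is
decreasing on $(0,\frac\pi2)$ and
\begin{equation}\label{b}
0<b\le\frac{2\alpha^2}N\,\frac{\cos\vt}{1+\cos\vt}.
\end{equation}
In particular $b<\alpha$, and $\rho$ increases to $\rho(\frac\pi2)=1$.
\end{Lemma}

\begin{proof}
By \eqref{ode},
\begin{equation}\label{wr}
\omega F_\alpha^2\rho'=\alpha^2\int_0^\vt\rho\,\omega F_\alpha^2,
\end{equation}
so $b>0$. The function $v_\alpha=F_\alpha'/F_\alpha$ solves
\begin{equation}\label{ric}
v'+v^2+\frac{\omega'}\omega v=\alpha_*^2-\alpha^2,\qquad
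\frac{\omega'}\omega=(N-1)\cot\vt+(2s-1)\tan\vt .
\end{equation}
Regard $p_\alpha=v_\alpha\tan\vt\ge0$ and $b$ as smooth functions of
$T=\tan^2\vt\in[0,\infty)$, and denote $d/dT$ by a dot. Then
\begin{align*}
2T(1+T)\dot p_\alpha&=(\alpha_*^2-\alpha^2)T+2(1-s)Tp_\alpha-(N-2)p_\alpha-p_\alpha^2,\\
2T(1+T)\dot b&=\alpha^2-(N+2sT+p_0+p_\alpha)\,b .
\end{align*}
We have $\dot p_\alpha(0)>0$. Differentiating the first equation gives
$\ddot p_\alpha>0$ at any zero of $\dot p_\alpha$, so there is no first zero. Hence
$\dot p_\alpha>0$, and likewise $\dot p_0>0$. Differentiating the second equation now
gives $\dot b(0)<0$, and $\ddot b<0$ at any zero of $\dot b$. Hence $\dot b<0$.

Let $\underline v$ and $\bar v$ be a subsolution and a supersolution of \eqref{ric}
which vanish at $0$. Then $\omega e^{\int(\bar v+\underline v)}(\bar v-\underline v)$
is nondecreasing, so $\underline v\le\bar v$. Taking
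$\underline v=(1-\alpha^2/\alpha_*^2)v_0$ and $\bar v=v_\alpha$ we get
$v_0-v_\alpha\le(\alpha/\alpha_*)^2v_0$. Next let
$\bar v=\frac{2\alpha_*^2}N\tan\frac\vt2$. Since $\tan\vt\ge2\tan\frac\vt2$,
$$
\bar v'+\bar v^2+\frac{\omega'}\omega\bar v
\ge\alpha_*^2+\frac{2\alpha_*^2}N\Big(2s-1+\frac{2s^2}N\Big)\tan^2\frac\vt2
\ge\alpha_*^2 .
$$
So $v_0\le\bar v$, and \eqref{b} follows from $b=(v_0-v_\alpha)\cot\vt$.
\end{proof}

\section{A sharp weighted inequality for the fractional Laplacian}\label{weighted}

The following result will replace the Stroock--Varopoulos inequality. When $\nu$ is
replaced by a Dirac mass, the weight becomes $|x|^{-\alpha}$. The theorem says that the
constant of this case works for every $\nu$.

\begin{Theorem}\label{key}
Assume \eqref{H}. Let $0<\alpha<\alpha_*$ and $r=\frac N{s+\alpha}$, and let $w$ be
given by \eqref{w}. Then
$$
\E(u,w^2u)\ge\frac{\lambda(\alpha)}\Lambda\,\E(wu)\qquad\hbox{for all }u\in D^s(\R^N).
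$$
\end{Theorem}

Throughout this section $\rho$ and $b$ are those of Lemma \ref{mono}, and
$$
\delta=\frac{\lambda(\alpha)}\Lambda,\qquad\theta=\frac\alpha{\alpha_*},\qquad
\eta=\frac{2\alpha_*}N\le\frac23,\qquad\e=1-\frac2r=\eta(1-\theta).
$$
We shall apply Lemma \ref{null} with
$$
h=\frac{\rho^2}\mu\Big(1-\frac b\alpha\Big),\qquad
\mu=\frac{\langle F_0^2(1-b/\alpha)\rangle}{\langle F_\alpha^2\rangle},
$$
and $\Xi$ is the corresponding function. We also put
$$
M=\frac{1-\theta^2}{\delta\mu},\qquad\Pi=\frac{\delta\rho(0)^2}{1-\theta^2},\qquad
G(\vt)=\frac1{\omega F_\alpha^2}\int_0^\vt\omega F_\alpha^2 .
$$
Two lemmas on functions of one variable come first.

\begin{Lemma}\label{const}
We have
$$
1\le M\le\frac{1+a\theta^2}{1-B\theta},\qquad1-\delta\ge\frac{\theta^2}{1+a},\qquad
\frac1\Pi\le1+c\theta^2,\qquad\alpha_*G\le g,
$$
with the constants in the following table.
$$
\begin{array}{c|ccccc}
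N&s_0&a&B&c&g\\\hline
2,3&1/2&0.216&0.183&1&\pi/4\\
4&2/3&0.15&0.134&1.5&2/3\\
5&5/6&0.08&0.084&2.14&0.511
\end{array}
$$
\end{Lemma}

\begin{proof}
By \eqref{H}, $s\ge s_0$ and $\alpha_*\le2s_0$. For $j\ge0$ let
$x_j=(\alpha_*+2s+2j)^2$ and $y_j=(\alpha_*+2+2j)^2$, so that
$y_j>x_j\ge4\alpha_*^2$. The product formula for the Gamma function gives
\begin{equation}\label{prod}
\rho(0)=\prod_j\Big(1-\frac{\alpha^2}{x_j}\Big),\qquad
\delta=(1-\theta^2)\prod_j\frac{1-\alpha^2/y_j}{1-\alpha^2/x_j}.
\end{equation}

\emph{The constant $a$.} Let
$A_\alpha=\langle F_\alpha^2\rangle/\langle F_\alpha\rangle$. By \eqref{green},
$A_\alpha=-(\alpha_*^2-\alpha^2)\,d\log\delta/d(\alpha^2)$. Hence \eqref{prod} yields
$$
1-A_\alpha=\sum_j\Big(\frac{\alpha_*^2}{x_j}-\frac{\alpha_*^2}{y_j}\Big)
\frac{1-\theta^2}{(1-\alpha^2/x_j)(1-\alpha^2/y_j)}.
$$
The last fraction lies in $[1-\theta^2,1]$, so
$A_0\le A_\alpha\le A_0+(1-A_0)\theta^2$. As $\alpha_*^2(\alpha_*+\tau)^{-3}$
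increases with $\alpha_*$ for $\alpha_*\le2\tau$,
$$
1-A_0=\sum_j\int_{2s+2j}^{2+2j}\frac{2\alpha_*^2\,d\tau}{(\alpha_*+\tau)^3}
\le\sum_j\int_{2+j/s_0}^{1+(j+1)/s_0}\frac{2\,d\tau}{\tau^3}.
$$
For $s_0=\frac12$ the last sum is $1-\pi^2/12$. In general, its $j$-th interval is the
final fraction $1-s_0$ of $[1+j/s_0,1+(j+1)/s_0]$, so the terms with $j\ge2$ add up to
at most $(1-s_0)(1+2/s_0)^{-2}$. Adding the first two terms, the sum is at most $0.13$
for $s_0=\frac23$ and at most $0.07$ for $s_0=\frac56$. In all cases $1/A_0\le1+a$, and
\begin{equation}\label{A}
1\le A_\alpha/A_0\le1+a\theta^2 .
\end{equation}
Moreover, \eqref{green} and $F_\alpha\ge F_0$ give
$1-\delta=\theta^2\langle F_0F_\alpha\rangle/\langle F_0\rangle\ge A_0\theta^2$.

\emph{The constant $B$.} By \eqref{green},
$$
M=\frac{A_\alpha}{A_0}\,\frac{\langle F_0^2\rangle}{\langle F_0^2(1-b/\alpha)\rangle}.
$$
Since $F_0$ increases, \eqref{b} and Chebyshev's integral inequality give
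$$
\frac{\langle F_0^2\,b/\alpha\rangle}{\langle F_0^2\rangle}\le\theta\eta\,e_{N,s},\qquad
e_{N,s}=\frac1{\langle1\rangle}\Big\langle\frac{\cos\vt}{1+\cos\vt}\Big\rangle .
$$
By the same inequality, $e_{N,s}$ decreases in $N$ and in $s$. The substitution
$\tau=\cos\vt$ gives
$$
e_{2,1/2}=1-\log2,\qquad e_{3,1/2}=\tfrac4\pi-1,\qquad
e_{4,2/3}=\tfrac15,\qquad e_{4,5/6}=\tfrac18 .
$$
Since $\eta\le\frac23$, and $\eta\le\frac12$ for $N=2$, we get $\eta e_{N,s}\le B$.
With \eqref{A} this proves the bounds on $M$.

\emph{The constant $c$.} By \eqref{prod},
$1/\Pi=\prod_j(1-\alpha^2/x_j)^{-1}(1-\alpha^2/y_j)^{-1}$. This is a convex function
of $\theta^2\in[0,1]$, equal to $1$ at $0$. Its value at $\theta=1$ increases with
$\alpha_*$ and decreases with $s$. For $\alpha_*=2s_0$ and $s=s_0$ that value is
$$
\frac{2\,\Gamma(3s_0)}{\Gamma(1+s_0)\Gamma(2s_0)}
=2,\quad2.48\ldots,\quad2.13\ldots
$$
in the three cases, so it is at most $1+c$.

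\emph{The constant $g$.} The functions $F_\alpha$ and $\cos^{1-2s}\vt$ are
nondecreasing. Hence $G\le\sin^{1-N}\vt\int_0^\vt\sin^{N-1}$. For $N=2$ this is at
most $1$, and $\alpha_*\le\frac12$. For $N=3$ it increases to $\frac\pi4$, and
$\alpha_*\le1$. For $N=4,5$ we use $\omega'/\omega\ge2\sqrt{(N-1)(2s_0-1)}$, which
gives $\alpha_*G\le s_0/\sqrt{(N-1)(2s_0-1)}\le g$.
\end{proof}

\begin{Lemma}\label{angle}
For every $\vt\in(0,\frac\pi2)$,
$$
\rho^2\Big(\delta-\frac{2\e(1-\e)}\mu\Big)
\ge\e^2\Big(1+\frac{4\alpha^2\,\Xi^2}{1-\delta}\Big).
$$
\end{Lemma}

\begin{proof}
The function $h$ is increasing and has mean $1$ for the weight $\omega F_\alpha^2$.
Hence $0\le\Xi\le(1-h(0))G$. By \eqref{b}, $b(0)/\alpha\le\theta/3$. Since
$h(0)=\Pi M(1-b(0)/\alpha)$, Lemma \ref{const} gives
$$
1-h(0)\le\theta\,\frac{\frac13+c\theta}{1+c\theta^2}
\le\frac\theta2\Big(\frac13+\sqrt{\frac19+c}\Big).
$$
Therefore $4\Xi^2/(1-\delta)\le DG^2$, where
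$D=(1+a)\big(\frac13+\sqrt{\frac19+c}\big)^2$. In the three cases $\frac12(D-1)g$ is
at most
$$
\ell=0.53,\qquad\ell=0.66,\qquad\ell=0.68 .
$$
Using $\tau^2\le\frac\tau2(1+\tau^2)$ with $\tau=\alpha G\le g\theta$, we obtain
$$
1+\frac{4\alpha^2\,\Xi^2}{1-\delta}\le(1+\ell\theta)(1+\alpha^2G^2).
$$
On the other hand, \eqref{wr} gives $\rho'\ge\alpha^2\rho(0)G$, and $G'\le1$ because
$\omega F_\alpha^2$ increases. So $\rho'\ge\alpha^2\rho(0)GG'$, whence
$\rho^2\ge\rho(0)^2(1+\alpha^2G^2)$. Since
$$
\rho(0)^2\Big(\delta-\frac{2\e(1-\e)}\mu\Big)=\Pi\,\big(1-\theta^2-2\e(1-\e)M\big),
$$
it is enough to show that $1-\theta^2-2\e(1-\e)M\ge\e^2P$, where
$P=(1+c\theta^2)(1+\ell\theta)$. After division by $1-\theta$ this reads
$$
1+\theta\ge2\eta M-\eta^2(1-\theta)(2M-P).
$$
As $1\le M\le2$ and $P\ge1$, the right side is nondecreasing in $\eta\in[0,\frac23]$
when $M$ and $P$ are kept fixed. So we may put $\eta=\frac23$, and it remains to prove
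\begin{equation}\label{poly}
\frac{\frac94(1+\theta)-\psi(\theta)}{1-\theta}-P(\theta)\ge0,\qquad
\psi(\theta)=\frac{(1+2\theta)(1+a\theta^2)}{1-B\theta}=\sum_{n\ge0}\psi_n\theta^n .
\end{equation}
Here $\psi_n\ge0$, $\psi_0=1$, $\psi_1=2+B$ and $\psi_2=a+B(2+B)$. The first fraction
in \eqref{poly} equals
$$
\frac54+\sum_{n\ge1}\Big(\frac92-\psi_0-\dots-\psi_n\Big)\theta^n .
$$
Every coefficient of this series is at least $\frac92-\psi(1)$, which exceeds $0.03$,
$0.51$ and $0.96$ in the three cases. We use this bound for $n=3,4$ and drop the terms
with $n\ge5$. The left side of \eqref{poly} is then at least, respectively,
\begin{gather*}
0.25+0.78\,\theta-0.30\,\theta^2-0.50\,\theta^3+0.03\,\theta^4,\\
0.25+0.70\,\theta-0.57\,\theta^2-0.48\,\theta^3+0.51\,\theta^4,\\
0.25+0.73\,\theta-0.98\,\theta^2-0.50\,\theta^3+0.96\,\theta^4 .
\end{gather*}
On $[0,1]$ each of these polynomials is at least
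$$
0.25+0.70\,\theta-0.95\,\theta^2-0.5\,\theta^3+0.5\,\theta^4
=(1-\theta)(0.25+0.95\,\theta-0.5\,\theta^3),
$$
which is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By density we may take $u\in C_0^\infty(\R^N)$. Let $U$ be its extension. For
$z\in\operatorname{supp}\nu$ we center the polar coordinates at $(z,0)$. Thus $R$,
$\vt$, $\zeta$, $Z_\alpha$, $\rho$, $b$, $h$ and $\Xi$ now depend on both $X$ and $z$.
Gradients are taken in $X$.

\emph{Step 1. A partition of unity.} Define
$$
K_z=(\rho R^{-\alpha})^r,\qquad K=\int K_z\,\nu(z)\,dz,\qquad
\pi_z=\frac{K_z}K,\qquad\chi=\frac12\log\pi_z .
$$
For fixed $X$, $\pi_z\nu(z)\,dz$ is a probability measure. We denote its expectation by
$\Ex$, and note that $\Ex\nabla\chi=0$. Set
$$
\Phi=UK^{1/r},\qquad
W_z=R^{-2\alpha}\pi_z^{\e}=\frac{K^{2/r}\pi_z}{\rho^2},\qquad
W=\int W_z\,\nu(z)\,dz .
$$
We have $r\alpha=N-rs$, and $\rho=1$ on $\{y=0\}$. Hence $\Phi$ has trace $wu$ and
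$UW$ has trace $w^2u$. Finally define $\varphi=\varphi_z$ by the equivalent relations
$$
U\sqrt{W_z}=\varphi Z_\alpha,\qquad\Phi\sqrt{\pi_z}=\varphi Z_0 .
$$
Since $r\alpha<N-2s\le N-1$, the functions $K$ and $W$ are positive, bounded and
Lipschitz, with logarithmic gradients $O((1+|X|)^{-1})$. Hence $R|\nabla\chi|$ is
bounded. Also $|\varphi|+R|\nabla\varphi|$ is $O(R^{\alpha_*-r\alpha/2})$ as $R\to0$
and $O(R^{\alpha_*-\alpha-N})$ as $R\to\infty$. So $\varphi$ is admissible, uniformly
in $z$, and all the integrals below converge absolutely.

\emph{Step 2. Splitting of the energies.} We have
$\nabla\log\sqrt{W_z}=-\alpha\zeta+\e\nabla\chi$, so
$$
\nabla U\cdot\nabla(UW_z)=|\nabla(\varphi Z_\alpha)|^2
-\varphi^2Z_\alpha^2\Big(\frac{\alpha^2}{R^2}
-2\alpha\e\,\zeta\cdot\nabla\chi+\e^2|\nabla\chi|^2\Big).
$$
From $\Ex\nabla\chi=0$ we get the classical IMS localization formula
$$
|\nabla\Phi|^2=\int\Big(|\nabla(\varphi Z_0)|^2
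-\varphi^2Z_0^2|\nabla\chi|^2\Big)\nu(z)\,dz .
$$
Insert these identities in \eqref{ext}, and apply Lemma \ref{GS} with the parameters
$\alpha$ and $0$. The boundary terms cancel because $\lambda(\alpha)=\delta\Lambda$.
As $Z_0=\rho Z_\alpha$, we find
$\kappa_s\big(\E(u,w^2u)-\delta\E(wu)\big)\ge\mathcal I$, where
$$
\mathcal I=\iint Z_\alpha^2\Big[(1-\delta\rho^2)|\nabla\varphi|^2
+(\delta\rho^2-\e^2)\varphi^2|\nabla\chi|^2
+2\alpha\e\,\varphi^2\,\zeta\cdot\nabla\chi\Big]\dm\;\nu(z)\,dz .
$$

\emph{Step 3. A correlation inequality.} We claim that at every $X$
\begin{equation}\label{cov}
\Ex\big[(\alpha-b)\,\zeta\cdot\nabla\chi\big]\ge-(1-\e)\,\Ex|\nabla\chi|^2 .
\end{equation}
Let $\mathbf e=\nabla y$. From $\cos\vt=y/R$ we get
$\nabla\log\rho=b\,(\zeta-\mathbf e/y)$. Hence
$$
\nabla\chi=-\frac r2(\xi-\Ex\xi),\qquad
\xi:=-\nabla\log(\rho R^{-\alpha})=(\alpha-b)\zeta+\frac by\,\mathbf e .
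$$
By Lemma \ref{mono}, both $b$ and $y\,\xi\cdot\mathbf e=\alpha-(\alpha-b)\sin^2\vt$
are decreasing functions of $\vt$. Their covariance is therefore nonnegative, and
$$
\Ex\big[(\alpha-b)\zeta\cdot(\xi-\Ex\xi)\big]
=\Ex|\xi-\Ex\xi|^2-y^{-2}\operatorname{Cov}(b,\,y\,\xi\cdot\mathbf e)
\le\Ex|\xi-\Ex\xi|^2 .
$$
Since $2/r=1-\e$, this is \eqref{cov}.

\emph{Step 4. Conclusion.} In the last term of $\mathcal I$ write $1=h+(1-h)$. We have
$\alpha hZ_\alpha^2\varphi^2=\mu^{-1}(\alpha-b)\Phi^2\pi_z$, and $\Phi$ does not
depend on $z$. So \eqref{cov} applies to the part with $h$. Lemma \ref{null} applies,
for each $z$, to the part with $1-h$. Using also $\rho\le1$, we obtain
\begin{multline*}
\mathcal I\ge\iint Z_\alpha^2\Big[(1-\delta)|\nabla\varphi|^2
-4\alpha\e\,\Xi\,|\nabla\varphi|\,|\varphi\nabla\chi|\\
+\Big(\rho^2\Big(\delta-\frac{2\e(1-\e)}\mu\Big)-\e^2\Big)|\varphi\nabla\chi|^2
\Big]\dm\;\nu(z)\,dz .
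\end{multline*}
The bracket is a quadratic form in $|\nabla\varphi|$ and $|\varphi\nabla\chi|$, and
Lemma \ref{angle} says exactly that it is nonnegative.
\end{proof}

\section{Optimal summability in the presence of a form-bounded potential}\label{sum}

Given $\lambda\in(0,\Lambda)$, define $\gamma\in(0,\alpha_*)$ by
$\lambda(\alpha_*-\gamma)=\lambda$. Then
\begin{equation}\label{range}
\lambda<P_s(m)\quad\Longleftrightarrow\quad
\frac N{N-\gamma}<m\ \hbox{ and }\ m^{**}<\frac N\gamma .
\end{equation}

\subsection{Summability of the solutions}

\begin{Theorem}\label{main}
Assume \eqref{H}, and let $0<\lambda<\Lambda$ and $1<m<\frac N{2s}$.
\begin{enumerate}
\item If $\lambda<P_s(m)$, there is $C=C(N,s,m,\lambda)$ such that for every open set
$\Omega$ and every $V$ satisfying \eqref{form},
$$
\|\G f\|_{m^{**}}\le C\|f\|_m\qquad\hbox{for all }f\in L^m(\Omega)\cap L^{2_*}(\Omega).
$$
\item If $\lambda\ge P_s(m)$, the estimate fails for $V=\lambda|x|^{-2s}$ in the unit
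ball.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $m=2_*$, part (1) follows from the Sobolev inequality.

\emph{First case: $m>2_*$.} Here $\alpha(m)>0$. Fix $\alpha\in(\alpha(m),\alpha_*)$
with $\lambda(\alpha)>\lambda$, and set
$$
r=\frac N{s+\alpha},\qquad p=\frac N{s+\alpha(m)} .
$$
Then $2<r<p<N/s$ and
$$
\frac1{m^{**}}+\frac1p=\frac12,\qquad\frac1m+\frac{\alpha(m)}N=\frac1{2_*}.
$$
Let $w$ be any weight \eqref{w}. The Hardy--Littlewood--Sobolev inequality for
$I_{rs}$ on $L^{p/r}$ gives $\|w\|_{N/\alpha(m)}\le C\|\nu^{1/r}\|_p$. Test the
equation for $u=\G f$ with $w^2u\in D^s(\Omega)$. By Theorem \ref{key} and
\eqref{form},
$$
\frac{\lambda(\alpha)-\lambda}\Lambda\,\E(wu)\le\E(u,w^2u)-\int V(wu)^2
=\int fw^2u\le C\|wf\|_{2_*}\E(wu)^{1/2}.
$$
Lemma \ref{trace} with $\phi=wu$ and H\"older's inequality now yield
$$
\|\nu^{1/r}u\|_2\le C\,\E(wu)^{1/2}\le C\|wf\|_{2_*}\le C\|\nu^{1/r}\|_p\|f\|_m ,
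$$
with constants depending only on $N,s,m,\lambda$. The functions $\nu^{1/r}$ are dense
in the positive cone of $L^p$. By duality, $\|u\|_{m^{**}}\le C\|f\|_m$.

\emph{Second case: $m<2_*$.} Let $\tilde m=(m^{**})'$. Then $\tilde m^{**}=m'$ and
$\alpha(\tilde m)=-\alpha(m)$, so $P_s(\tilde m)=P_s(m)$. As $\G$ is symmetric, the
estimates for $m$ and $\tilde m$ are equivalent, and the first case applies.

Part (2) is due to \cite{AMPP}. By Section 3 of that paper,
$\G f\ge c|x|^{-\gamma}$ near the origin whenever $f\ge0$ and $f\not\equiv0$. This
excludes $m^{**}\ge N/\gamma$, and by symmetry also $m\le N/(N-\gamma)$.
\end{proof}

\begin{remark}
For an arbitrary $f\in L^m(\Omega)$, part (1) provides by density a unique
$u\in L^{m^{**}}(\Omega)$ with $\int u\phi=\int f\,\G\phi$ for all
$\phi\in C_0^\infty(\Omega)$. This is the solution by duality of \eqref{prob}, and it
satisfies \eqref{CZ}. The sign of $V$ was not used in the proof, which applies
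unchanged to any real distribution with
$-C\E(\phi)\le\langle V,\phi^2\rangle\le\frac\lambda\Lambda\E(\phi)$.
\end{remark}

\subsection{About the restriction on the dimension}

In high dimensions a potential which is singular on a subspace can be worse than the
Hardy potential. This cannot happen for $s=1$.

\begin{Theorem}\label{fail}
Let $s\in(0,1)$, and assume one of the following conditions:
\begin{enumerate}
\item[(i)] $N\ge4+\frac2{1-s}$;
\item[(ii)] $s=\frac12$ and $N\ge5$;
\item[(iii)] $N\ge2$ and $s$ is small enough.
\end{enumerate}
Then for every $m<\frac N{2s}$ close enough to $\frac N{2s}$ there are
$\lambda<P_s(m)$, a potential $V$ satisfying \eqref{form} in $\R^N$, and
$f\in C_0^\infty(\R^N)$ such that $\G f\notin L^{m^{**}}_{loc}$.
\end{Theorem}

\begin{proof}
For an integer $k\in(2s,N]$ write $x=(x',x'')\in\R^k\times\R^{N-k}$. Integrating the
Riesz kernel in $x''$, we get for $0<\beta<k-2s$
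$$
I_{2s}|x'|^{-\beta-2s}=\frac{|x'|^{-\beta}}{\Psi_k(\beta)},\qquad
\Psi_k(\beta)=4^s\frac{\Gamma(s+\frac\beta2)\Gamma(\frac{k-\beta}2)}
{\Gamma(\frac\beta2)\Gamma(\frac{k-2s-\beta}2)} .
$$
On $[0,\frac{k-2s}2]$ the function $\Psi_k$ increases from $0$ to the Hardy constant
$\Lambda_k$ of $\R^k$. Put
$$
d_k=\frac{\Lambda_k}{k\Psi_k'(0)}
=\frac{2\,\Gamma(\frac{k+2s}4)^2\,\Gamma(\frac k2-s)}
{k\,\Gamma(s)\,\Gamma(\frac{k-2s}4)^2\,\Gamma(\frac k2)},\qquad\hbox{so that}\quad
\frac{d_{k+4}}{d_k}=\frac{(k+2s)^2(k+2-2s)}{(k-2s)(k+2)(k+4)} .
$$

\emph{Step 1. There is $k$ with $d_k>d_N$.} In the last quotient, the denominator
minus the numerator is
$$
4(1-s)k^2+(8-20s+4s^2)k-16s-8s^2(1-s).
$$
If $(1-s)k\ge2$, this is at least $32-24s-8s^2(1-s)>0$. So $k=N-4$ works in case (i).
In case (ii) only $N=5,6,7$ remain, and $k=3$ works:
$$
d_3=\frac4{3\pi^2}=0.135\ldots,\quad d_5=\frac2{15},\quad
d_6=\frac98\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=0.128\ldots,\quad
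d_7=\frac{32}{35}\,d_3 .
$$
In case (iii) we take $k=1$, since $d_1/d_N\to N$ as $s\to0$.

\emph{Step 2. The potential.} Let $q=m^{**}$. Then $P_s(m)=\Psi_N(N/q)$, and as
$q\to\infty$
$$
\frac{q\,\Psi_k(k/q)}{\Lambda_k}\to\frac1{d_k},\qquad
\frac{q\,P_s(m)}\Lambda\to\frac1{d_N}>\frac1{d_k}.
$$
For large $q$ we can thus pick $\beta_0\in(\frac kq,\frac{k-2s}2)$ such that
$\lambda:=\Lambda\Psi_k(\beta_0)/\Lambda_k<P_s(m)$. Hardy's inequality in $\R^k$ shows
that $V=\Psi_k(\beta_0)|x'|^{-2s}$ satisfies \eqref{form}. Take
$0\le f\in C_0^\infty(\R^N)$, $f\not\equiv0$. Then $u=\G f=I_{2s}(Vu+f)$ is bounded
below by a positive constant on the unit ball.

\emph{Step 3. A lower bound.} Let $T_Lv(x)$ be the integral $I_{2s}(Vv)(x)$ restricted
to the ball of center $x$ and radius $L|x'|$. By symmetry and scaling,
$T_L|x'|^{-\beta}=\Theta_L(\beta)|x'|^{-\beta}$. The functions $\Theta_L$ are
continuous on $[0,k/q]$, and as $L\to\infty$ they increase to
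$\Psi_k(\beta_0)/\Psi_k(\beta)\in(1,\infty]$. By compactness we may fix $L$ and
$\Theta>1$ with $\Theta_L\ge\Theta$ on $[0,k/q]$.

Suppose that $u\ge c|x'|^{-\beta}$ in $B_\varrho$, with $\beta\in[0,k/q]$. Since
$u\ge T_Lu$, induction on $n$ gives
$$
u\ge c\,\Theta^n|x'|^{-\beta}\qquad\hbox{where }|x|+\big((1+L)^n-1\big)|x'|<\varrho .
$$
For $x\in B_{\varrho/2}$ take the largest $n$ with $(1+L)^n|x'|\le\varrho/2$. This
gives $u\ge c'|x'|^{-\beta-\tau}$ in $B_{\varrho/2}$, where
$\tau=\log\Theta/\log(1+L)>0$. Starting from $\beta=0$, after finitely many steps we
reach $u\ge c|x'|^{-k/q}$ near the origin. Hence $u\notin L^q_{loc}$.
\end{proof}

\section{The parabolic problem with a form-bounded potential}\label{heat}

Let $H$ be the self-adjoint operator in $L^2(\Omega)$ given by the form
$\E(u)-\int Vu^2$ on $D^s(\Omega)\cap L^2$. We prove the fractional counterpart of the
theorem of \cite{LSV}. As in that paper we use Davies' exponential weights \cite{D},
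but here the long jumps have to be removed first.

\begin{Theorem}
Assume \eqref{H} and \eqref{form}. If $\frac N{N-\gamma}<p\le q<\frac N\gamma$, then
$$
\|e^{-tH}\|_{L^p\to L^q}\le C\,t^{-\frac N{2s}(\frac1p-\frac1q)}\qquad\hbox{for all }t>0,
$$
with $C=C(N,s,\lambda,p,q)$.
\end{Theorem}

\begin{proof}
All constants below are independent of $\Omega$ and $V$. Let $\one_i$,
$i\in\mathbb Z^N$, be the indicator function of $i+[0,1)^N$. Write $T\in\A(p,q)$ if
$\|\one_iT\one_j\|_{p\to q}\le a_{i-j}$ for a summable sequence $(a_i)$. These classes
are compatible with composition, and they grow when $p$ increases or $q$ decreases. If
$p\le q$, every $T\in\A(p,q)$ is bounded from $L^p$ to $L^q$.

Let $\mathsf k(x)=c_{N,s}|x|^{-N-2s}$ be the kernel of $(-\Delta)^s$. Let $\mathcal K$
be convolution with $\mathsf k\one_{\{|x|>1\}}$, restricted to $\Omega$, and put
$H_1=H+\mathcal K$. Then $\mathcal K\in\A(2,\infty)$, and the form $\mathfrak h_1$ of
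$H_1$ contains only jumps of length at most $1$. The Beurling--Deny criterion and the
Dyson series give $0\le e^{-tH_1}\le e^{-tH}$. If $\psi$ is bounded and $1$-Lipschitz,
\begin{multline*}
\mathfrak h_1(e^{-\psi}u,e^\psi u)=\mathfrak h_1(u,u)\\
-\iint_{|x-y|\le1}\mathsf k(x-y)\big(\cosh(\psi(x)-\psi(y))-1\big)u(x)u(y)\,dx\,dy
\ge-L\|u\|_2^2,
\end{multline*}
with $L=L(N,s)$. Hence, with $S=(L+1+H_1)^{-1}$,
\begin{equation}\label{off}
\|\one_ie^{-tH_1}\one_j\|_{2\to2}\le Ce^{Lt-|i-j|},\qquad
\|\one_iS\one_j\|_{2\to2}\le Ce^{-|i-j|}.
\end{equation}

Suppose that $2\le p\le q<N/\gamma$ and $\frac1p-\frac1q<\frac{2s}N$. Choose
$m\in[2_*,p]$ with $q<m^{**}<N/\gamma$. By the maximum principle $0\le S\le\G$ on
nonnegative functions. So Theorem \ref{main} and \eqref{range} give
$\|\one_iS\one_j\|_{p\to m^{**}}\le C$. By \eqref{off} and H\"older's inequality,
$S\in\A(p,q)$.

Thus for each $q\in[2,N/\gamma)$ some power $S^n$ belongs to $\A(2,q)$. By the spectral
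theorem, $e^{-H_1}=S^n(S^{-n}e^{-H_1})$ is bounded from $L^2$ to $L^q$ for all these
$q$. Using \eqref{off} and H\"older's inequality again, $e^{-H_1}\in\A(2,q)$.

By \eqref{off} and the Dyson series, $e^{-tH}\in\A(2,2)$ with one sequence for all
$t\le1$. Hence $\mathcal Ke^{-tH}\in\A(2,\infty)$ with one sequence $(a_i)$ for all
$t\le1$. For $f\ge0$ supported in the $j$-th cube, Duhamel's formula gives
$$
e^{-H}f=e^{-H_1}f+\int_0^1e^{-tH_1}\mathcal Ke^{-(1-t)H}f\,dt
\le e^{-H_1}f+e^{L+1}\|f\|_2\,S\Big(\sum_ia_{i-j}\one_i\Big).
$$
Since $S\in\A(q,q)$, we conclude that $e^{-H}\in\A(2,q)$. By symmetry
$e^{-2H}\in\A(q',q)$ for all $q\in[2,N/\gamma)$, which proves the theorem for $t=2$.
Condition \eqref{form} is invariant under dilations, so the general case follows by
scaling.
\end{proof}

\begin{remark}
The interval is optimal. For $V=\lambda|x|^{-2s}$ in $\R^N$, the operator $e^{-tH}$ is
bounded on $L^p$ only if $\frac N{N-\gamma}<p<\frac N\gamma$ \cite[Theorem 4]{BJLP}.
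For $\sqrt{-\Delta}-V$ in $\R^3$ we have $\Lambda=\frac2\pi$ and
$\lambda=(1-\gamma)\tan\frac{\pi\gamma}2$. For instance, every $V\ge0$ with form bound
$\frac\pi4$ gives a bounded semigroup on $L^p$ for $\frac65<p<6$, which is exactly the
range for the Coulomb potential $\frac1{2|x|}$.
\end{remark}

\end{document}
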